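\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ar}{\mathrel{\mathcal R}}
\newcommand{\el}{\mathrel{\mathcal L}}

\begin{document}

\title[Free products of completely regular semigroups]{Maximal subgroups and the word problem for free products of completely regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{completely regular semigroup, free product, band, maximal subgroup, word problem}
\subjclass[2020]{Primary 20M05; 20M17}

\begin{abstract}
Free completely regular semigroups have solvable word problem and free maximal subgroups. In 1994 Jones extended their description to free products, in the variety of completely regular semigroups, of completely simple semigroups. He showed that every maximal subgroup outside the factors is again free.

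We describe the free product of an arbitrary family of completely regular semigroups, and identify each maximal subgroup with the fundamental group of a $2$-complex. For finitely many finitely generated normal cryptogroups, we show that solvability of the word problem passes to the free product.

Our main result is that neither freeness nor solvability holds in general. Every group is a retract of a maximal subgroup of the free product of a regular band and a trivial semigroup, and the band can be taken finite if the group is finitely presented. Hence the free product of two {\em finite} bands can have unsolvable word problem. Regular bands mark the exact boundary for Jones's freeness theorem: it holds for all factors from a variety $\mathbf V$ if and only if $\mathbf V$ does not contain the variety of regular bands.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A semigroup is {\em completely regular} if it is a union of groups. Equipped with inversion in those groups, such semigroups form a variety $\mathbf{CR}$, which contains all groups and all bands. Every family of completely regular semigroups therefore has a coproduct in $\mathbf{CR}$. In this article the words {\em free product} and the symbol $*$ always refer to this coproduct when applied to semigroups.

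The free products of infinite cyclic groups are the free completely regular semigroups. These were investigated by Clifford \cite{clifford}, Gerhard \cite{gerhard}, Trotter \cite{trotter}, and Ka\v{d}ourek and Pol\'ak \cite{KP}. Their maximal subgroups are free, and their word problem is solved by a recursion on content, of the kind introduced for free bands by Green and Rees \cite{GR}. Jones \cite{jones} generalised the theorem of Ka\v{d}ourek and Pol\'ak to the free product of any family of {\em completely simple} semigroups. He deduced that all its maximal subgroups are free, apart from those of the factors.

As far as we know, the problem has remained open for factors with more than one $\mathcal D$-class. How is the free product to be described? Are the new maximal subgroups always free? Does solvability of the word problem pass from the factors to the product? The difficulty is that an element of a factor may now be a product of elements from higher $\mathcal D$-classes. The place at which a word first attains its full content, on which the recursion depends, is then no longer well defined.

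We give a description valid for all factors, and answer the other two questions in the negative. Our main result associates with each group $G$ a regular band $B$, finite if $G$ is finitely presented, such that $G$ is a retract of a maximal subgroup of $B*\{t\}$. Here $\{t\}$ is a trivial semigroup. Thus freely adjoining one idempotent to a finite band can produce an unsolvable word problem. In the positive direction, we prove that Jones's freeness theorem holds for factors from any variety that does not contain all regular bands.

Similar phenomena are known for free idempotent generated semigroups. Every group occurs as a maximal subgroup of one \cite{gray}, even over a band \cite{DR}, and the word problem can be unsolvable over a finite band \cite{DGR}. Those semigroups need not be regular, and we do not use these results. We do borrow from them the idea of imposing group relations through rectangles in a $\mathcal D$-class, which goes back to Nambooripad's singular squares \cite{nambooripad}. Obtaining a maximal subgroup from the action on $\mathcal L$-classes is in the spirit of Ru\v{s}kuc's Reidemeister--Schreier theorem for monoids \cite{ruskuc}.

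Section \ref{sec:pre} collects the background, and shows that actions of a free product lift along coverings. In Section \ref{sec:general} we use this to describe each $\mathcal D$-class of an arbitrary free product in terms of the classes above it. In Section \ref{sec:R} we introduce a condition $(R)$ on the factors, under which the new maximal subgroups act freely on trees. These trees are used in Section \ref{sec:normal} to solve the word problem when the factors are normal cryptogroups, a class that includes completely simple semigroups, Clifford semigroups and normal bands. Section \ref{sec:example} contains the construction of $B$, which depends only on Section \ref{sec:pre}, and the resulting classification of varieties. That classification concerns maximal subgroups. For the word problem some intermediate varieties are not decided here, and we say which at the end.

\section{Preliminaries: free products, acts and coverings}\label{sec:pre}

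Our reference for completely regular semigroups is \cite{PR}. We write $x^{-1}$ for the inverse of $x$ in its maximal subgroup, and put $x^0=xx^{-1}$. Semigroup morphisms between completely regular semigroups preserve inverses.

A completely regular semigroup $S$ is a semilattice $Y$ of completely simple semigroups $S_\alpha$. These are its $\mathcal D$-classes, and $Y$ is its greatest semilattice image. If $x\in S_\alpha$ and $s\in S_{\geq\alpha}=\bigcup_{\beta\geq\alpha}S_\beta$, then $xs\ar x\el sx$. If $Y$ has a least element, the corresponding class is the {\em kernel}, or minimal ideal, of $S$. In a completely simple semigroup the $\mathcal R$-classes are the minimal right ideals, and left multiplication by any element is injective on each of them. We use these facts and their duals without comment.

Let $F$ be the free product of pairwise disjoint completely regular semigroups $S_i$, $i\in I$, with structure semilattices $Y_i$. Elements of the factors are called {\em letters}. Every element of $F$ is the value of a {\em term} built from letters by multiplication and inversion. We write $w$ for the value of a term $\mathbf w$. A superscript $1$ always denotes the adjunction of a new identity.

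The coproduct $Y$ of the semilattices $Y_i$ consists of those $c\in\prod Y_i^1$ whose {\em support} $\{i:c_i\neq1\}$ is finite and non-empty. Passing to the greatest semilattice image preserves coproducts, so $Y$ is the structure semilattice of $F$. We call $c$ the {\em content} of the elements of $F_c$.

\begin{lem}\label{lem:reduce}
For $c\in Y$, the semigroup $F_{\geq c}$ is the free product of the semigroups $(S_i)_{\geq c_i}$, where $i$ runs over the support of $c$.
\end{lem}

\begin{proof}
Let $F'$ be the latter free product. A term has content at least $c$ exactly when all its letters do, so the natural morphism $F'\to F$ has image $F_{\geq c}$. Send each letter of content at least $c$ to itself, and every other letter to a new zero. This defines a morphism $F\to F'\cup\{0\}$, and the composite $F'\to F\to F'\cup\{0\}$ is the inclusion.
\end{proof}

If $c$ has support $\{i\}$, then $F_c$ is therefore a $\mathcal D$-class of $S_i$. To study any other class $F_c$ we may replace $F$ by $F_{\geq c}$. We are then in the {\em standard situation}: there are finitely many factors, and at least two; each $S_i$ has a kernel $K_i$; and $K=F_c$ is the kernel of $F$.

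\begin{lem}\label{lem:last}
There is a map $\omega:F\to\bigcup S_i$ such that, for $u,v\in F$ and any letter $s$:
\begin{enumerate}
\item[(i)] $\omega(us)=\omega(u)s$ if $\omega(u)$ and $s$ lie in the same factor, and $\omega(us)=s$ otherwise;
\item[(ii)] $\omega(vu)=\omega(u)$ if $u$ lies in no factor.
\end{enumerate}
Moreover, each $u\in F$ lies in $FS_j$ for exactly one $j$, and $u=ue$ for an idempotent $e\in S_j$.
\end{lem}

\begin{proof}
Let $s\in S_j$ act on $\{1\}\cup\bigcup S_i$ by $x\cdot s=xs$ if $x\in S_j$, and $x\cdot s=s$ otherwise. A product of letters from different factors acts as a constant. Hence these maps, together with the constant maps, form a completely regular semigroup. So the action extends to $F$, and by induction on terms every element outside the factors acts as a constant. Put $\omega(u)=1\cdot u$. Then (i) and (ii) hold.

If $s$ is the last letter of a term for $u$, then $u=us^0$, again by induction. The index $j$ is unique because $u\in FS_j$ implies $\omega(u)\in S_j$.
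\end{proof}

We say that $u$ {\em ends in} $S_j$ if $u\in FS_j$, and dually that $u$ {\em begins in} $S_j$ if $u\in S_jF$.

A {\em joint act} is a set with a right action of each factor. Every right $F$-act is a joint act. A morphism $\pi:\widetilde X\to X$ of joint acts is a {\em covering} if each letter $s$ maps each fibre $\pi^{-1}(x)$ bijectively onto $\pi^{-1}(xs)$.

\begin{lem}\label{lem:lift}
{\rm(i)} A morphism of joint acts between two $F$-acts is a morphism of $F$-acts.

{\rm(ii)} If $X$ is an $F$-act and $\pi:\widetilde X\to X$ is a covering, then the actions of the factors on $\widetilde X$ extend to an action of $F$.
\end{lem}

\begin{proof}
In any $F$-act $X$, each $u\in F$ permutes $Xu$, and $xu^{-1}$ is the unique $y\in Xu$ with $yu^2=xu$. So the set of elements of $F$ commuting with a given map is closed under inverses as well as products. This proves (i).

For (ii), let $W$ be the semigroup of pairs $(u,f)$, where $u\in F$ and $f$ is a transformation of $\widetilde X$ mapping each $\pi^{-1}(x)$ bijectively onto $\pi^{-1}(xu)$. Such an $f$ permutes its image $\pi^{-1}(Xu)$. Let $f'$ be $f$ followed by two applications of the inverse of this permutation. Then $(u^{-1},f')$ belongs to $W$, and is an inverse of $(u,f)$ commuting with it. Thus $W$ is completely regular, and the given morphisms $S_i\to W$ extend to $F$.
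\end{proof}

With a joint act $X$ we associate a $2$-complex $C(X)$. Its vertex set is $X$, and it has an edge $(x,s)$ from $x$ to $xs$ for each letter $s$. Whenever $s,s'$ lie in the same factor, it has a $2$-cell with boundary $(x,s)(xs,s')(x,ss')^{-1}$. We write $C_i(X)$ for the subcomplex consisting of all vertices and the cells coming from $S_i$. Every covering complex of $C(X)$ is of the form $C(\widetilde X)$ for a covering $\widetilde X\to X$, the action being given by lifting edges.

If $X$ is an $F$-act, a term $\mathbf w$ determines a path $P(x,\mathbf w)$ from $x$ to $xw$. We put $P(x,s)=(x,s)$ and
\[
P(x,\mathbf{uv})=P(x,\mathbf u)P(xu,\mathbf v),\qquad
P(x,\mathbf u^{-1})=P(x,\mathbf u)P(xu^0,\mathbf u)^{-1}P(xu^{-1},\mathbf u)^{-1}.
\]
Morphisms of $F$-acts preserve these paths.

\section{Free products of arbitrary completely regular semigroups}\label{sec:general}

Throughout this section we work in the standard situation. We describe first the maximal subgroups of $K$, and then its Green's relations.

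Let $R$ be an $\mathcal R$-class of $K$, and let $H\subseteq R$ be a maximal subgroup, with identity $e$. Both $R$ and the set $K/\mathcal L$ of $\mathcal L$-classes of $K$ are right $F$-acts. The group $H$ acts freely on $R$ by left multiplication, and the quotient act is $K/\mathcal L$.

\begin{lem}\label{lem:section}
Every non-empty covering $\pi:\widetilde X\to R$ has a section which is a morphism of joint acts.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lift}, $\pi$ is a morphism of $F$-acts. Since $xF=R$ for all $x\in R$, there is a point $\tilde e$ over $e$. The map $r\mapsto\tilde e r$ is a morphism, and $\pi(\tilde er)=er=r$.
\end{proof}

\begin{thm}\label{thm:group}
The complex $C(R)$ is the universal cover of $C(K/\mathcal L)$. Consequently:
\begin{enumerate}
\item[(i)] $H\cong\pi_1C(K/\mathcal L)$, so that $H$ is the group free product of a free group and the fundamental groups of the components of the complexes $C_i(K/\mathcal L)$;
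\item[(ii)] if $\mathbf u,\mathbf v$ are terms with $u,v\in K$ and $u\ar v$, and $L$ is any $\mathcal L$-class of $K$, then $u=v$ if and only if $P(L,\mathbf u)$ and $P(L,\mathbf v)$ have the same end point and are homotopic.
\end{enumerate}
\end{thm}

\begin{proof}
The paths $P(e,\mathbf w)$ show that $C(R)$ is connected. By Lemma \ref{lem:section} its universal cover has a section, so it is simply connected. The group $H$ acts freely on it, with quotient $C(K/\mathcal L)$. This gives the first assertion and the isomorphism in (i). The subcomplexes $C_i(K/\mathcal L)$ meet only in vertices, so van Kampen's theorem gives the decomposition.

For (ii), take $x\in R\cap L$. The lifts at $x$ of the two paths end at $xu$ and $xv$. Since $u\ar v$, these coincide exactly when $u=v$.
\end{proof}

It remains to find $K/\mathcal L$. Let $\Lambda_i=K_i/\mathcal L$, which is a right $S_i$-act. Let $U_i$ be the set of elements of $F$ whose content differs from $c$ in coordinate $i$ and in no other coordinate. Let $\approx$ be the equivalence on $\bigcup_i(\Lambda_i\times U_i)$ generated by
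\begin{align}
(\lambda s,u)&\approx(\lambda,su)&&\text{if } su\notin K,\label{L1}\\
(\lambda s,u)&\approx(\mu s,u)&&\text{if } su\in K,\label{L2}
\end{align}
where $\lambda,\mu\in\Lambda_i$, $s\in S_i$ and $u\in U_i$. For $(\lambda,u)\in\Lambda_i\times U_i$, the set $\lambda u$ lies in a single $\mathcal L$-class of $K$. We say that the pair {\em represents} this class.

\begin{thm}\label{thm:L}
Every $\mathcal L$-class of $K$ is represented by some pair, and two pairs represent the same class if and only if they are $\approx$-equivalent. The dual statement holds for $\mathcal R$-classes.
\end{thm}

\begin{proof}
The two sides of \eqref{L1} represent the same class, and both sides of \eqref{L2} represent $L_{su}$. So there is a map $\rho:\Omega\to K/\mathcal L$, where $\Omega$ is the set of $\approx$-classes.

Let $s\in S_i$ act on the left of $Z=(F^1\setminus K)\cup\Omega$ as follows. It fixes $\Omega$ pointwise. For $u\in F^1\setminus K$ put $s\cdot u=su$ if $su\notin K$. If $su\in K$, then $u\in U_i$, and we let $s\cdot u$ be the class of $(\lambda s,u)$, which is independent of $\lambda$ by \eqref{L2}. For $s'\in S_i$, the equality $s'\cdot(s\cdot u)=(s's)\cdot u$ is clear if $s'su\notin K$. It follows from \eqref{L2} if $su\in K$, and from \eqref{L1} in the remaining case.

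Let $W$ be the semigroup of pairs $(v,f)$, with $v\in F$ and $f:Z\to Z$, such that $f$ fixes $\Omega$ pointwise and, for $u\in F^1\setminus K$,
\[
f(u)=vu\ \text{ if }vu\notin K,\qquad f(u)\in\Omega\ \text{ if }vu\in K.
\]
Note that $vu$ and $v^nu$ have the same content for every integer $n$. Define $f'(u)=v^{-1}u$ if $vu\notin K$, and let $f'$ agree with $f$ elsewhere. Then $(v^{-1},f')\in W$ is an inverse of $(v,f)$ commuting with it. Hence $W$ is completely regular, and $F$ acts on $Z$ through $W$.

For $v\in K$ we have $v\cdot1\in\Omega$. As $F$ fixes $\Omega$ pointwise, $v\cdot1$ depends only on $L_v$. For $k\in\lambda$, the element $(ku)\cdot1=k\cdot u$ is the class of $(\lambda,u)$. Thus $\rho$ is injective.

Extended by the identity on $F^1\setminus K$, the map $\rho$ commutes with the actions of the letters on $Z$ and on the left $F$-act $(F^1\setminus K)\cup K/\mathcal L$. By the dual of Lemma \ref{lem:lift}(i), $\rho(v\cdot1)=L_v$ for all $v\in K$. Thus $\rho$ is surjective.
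\end{proof}

The proof computes a pair representing $L_v$ from any term for $v$. One evaluates $v\cdot1$ recursively, using the rule that $w^{-1}\cdot u$ is $w^{-1}u$ if $wu\notin K$, and is $w\cdot u$ otherwise. Theorems \ref{thm:group} and \ref{thm:L} together therefore describe equality in $F_c$ in terms of the factors and the elements of content greater than $c$.

\begin{ex}
In the free product of two trivial semigroups, $K/\mathcal L$ has two elements. Each $C_i(K/\mathcal L)$ is connected and simply connected, and the two complexes meet in two vertices. So the maximal subgroups of $K$ are infinite cyclic.
\end{ex}

\section{Free products of semigroups with Condition $(R)$}\label{sec:R}

We now look for factors for which the complex $C(R)$ can be replaced by a graph.

\begin{definition}
A completely regular semigroup $S$ satisfies {\em Condition $(R)$} if $sS_\beta$ is contained in a single $\mathcal R$-class whenever $s\in S_{\geq\beta}$. {\em Condition $(L)$} is the dual.
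\end{definition}

Since $sS_\beta$ is a right ideal of $S_\beta$, it is then a whole $\mathcal R$-class. Both conditions pass to the subsemigroups $S_{\geq\alpha}$. We write $L_2$ and $R_2$ for the two-element left zero and right zero semigroups.

\begin{lem}\label{lem:forbidden}
A completely regular semigroup satisfies Condition $(R)$ if and only if it has no subsemigroup isomorphic to $L_2^1$.
\end{lem}

\begin{proof}
Let $\{e,f,g\}\cong L_2^1$, with identity $e$. Then $f=ef$ and $g=eg$ are distinct $\mathcal L$-related idempotents. They are not $\mathcal R$-related, so $(R)$ fails.

Conversely, let $s\in S_{\geq\beta}$, and suppose that $x,y\in sS_\beta$ are not $\mathcal R$-related. Take $d\in S_\beta$ and put $e=s^0$, $f=(xde)^0$ and $g=(yde)^0$. Then $x\ar f\el g\ar y$, so $\{f,g\}\cong L_2$. Also $e$ is a two-sided identity for $f$ and $g$. Since $L_2$ has no identity, $\{e,f,g\}\cong L_2^1$.
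\end{proof}

Suppose that we are in the standard situation and that every factor satisfies $(R)$. Let $R$ be an $\mathcal R$-class of $K$. An {\em orbit} is a set $x\iota$, where $x\in R$ and $\iota$ is an $\mathcal R$-class of some $K_j$. Every $y\in x\iota$ ends in $S_j$ and satisfies $yK_j=x\iota$. If $x$ ends in $S_j$, then $x=xe$ for some $e\in S_j$. In that case $e\iota=eK_j$ by $(R)$, so $x\iota$ is the same for all $\mathcal R$-classes $\iota$ of $K_j$.

Let $\Gamma(R)$ be the bipartite graph whose vertices are the elements of $R$ and the orbits, with an edge $[x,\iota]$ from $x$ to $x\iota$ for all $x$ and $\iota$. When $x$ ends in $S_j$, we regard all the edges $[x,\iota]$ with $\iota\subseteq K_j$ as a single edge, written $[x]$. For $s\in S_j$ there is a path
\[
Q(x,s)=[x,sK_j]\,[xs]^{-1}
\]
from $x$ to $xs$. Replacing each $(x,s)$ by $Q(x,s)$ converts paths in $C(R)$ into paths in $\Gamma(R)$. In particular, $\Gamma(R)$ is connected.

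\begin{lem}\label{lem:tree}
The graph $\Gamma(R)$ is a tree, and any maximal subgroup $H\subseteq R$ acts freely on it by left multiplication.
\end{lem}

\begin{proof}
Let $\widetilde\Gamma$ be the universal cover of $\Gamma(R)$, and let $\widetilde X$ be the set of its vertices lying over $R$. Let a letter $s$ act on $\widetilde X$ by lifting the paths $Q(x,s)$. For $s,s'\in S_j$ we have $ss'K_j=sK_j$ and $[xs,s'K_j]=[xs]$, so $Q(x,s)Q(xs,s')$ reduces to $Q(x,ss')$. Thus $\widetilde X\to R$ is a covering of joint acts. By Lemma \ref{lem:section} it has a section $\sigma$ which is a morphism.

Let $O\subseteq RS_j$ be an orbit, and let $y\in O$. Define $\sigma(O)$ to be the end of the lift of $[y]$ at $\sigma(y)$. Any other point of $O$ is $ys$ for some $s\in S_j$, and $Q(y,s)=[y][ys]^{-1}$ lifts to a path from $\sigma(y)$ to $\sigma(ys)$. So $\sigma(O)$ is independent of $y$. For $k\in\iota$, the path $Q(x,k)=[x,\iota][xk]^{-1}$ lifts to a path from $\sigma(x)$ to $\sigma(xk)$. Hence $[x,\iota]$ lifts to an edge from $\sigma(x)$ to $\sigma(x\iota)$. We have constructed a section of $\widetilde\Gamma\to\Gamma(R)$, so $\Gamma(R)$ is a tree.

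The action of $H$ preserves the bipartition and is free on $R$. Suppose that $h\in H$ fixes an orbit $x\iota$, where $\iota\subseteq K_j$. Let $y=xk$ with $k\in\iota$, so that $hy=yk'$ for some $k'\in K_j$. Lemma \ref{lem:last} gives
\[
\omega(y)=\omega(hy)=\omega(y)k'.
\]
Now $\omega(y)$ is $k$ or $\omega(x)k$, so $\omega(y)\el k$. Therefore $kk'=k$ and $hy=xkk'=y$. It follows that $h$ is the identity of $H$.
\end{proof}

\begin{thm}\label{thm:free}
Suppose that all the factors satisfy Condition $(R)$, or that all satisfy Condition $(L)$. Then every maximal subgroup of their free product that does not lie in a factor is free.
\end{thm}

\begin{proof}
By duality and Lemma \ref{lem:reduce} we may assume Condition $(R)$ and the standard situation. A group acting freely and without inversions on a tree is free \cite{serre}, so Lemma \ref{lem:tree} applies.
\end{proof}

Completely simple semigroups satisfy both conditions, so this contains the freeness theorem of \cite{jones}.

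\section{Free products of normal cryptogroups}\label{sec:normal}

A {\em normal cryptogroup} is a strong semilattice of completely simple semigroups. In such a semigroup, $s\in S_{\geq\beta}$ multiplies $S_\beta$ exactly as its image in $S_\beta$ does, so both $(R)$ and $(L)$ hold. Moreover, $\mathcal H$ is a congruence whose quotient is a band \cite{PR}. Finitely generated bands are finite \cite{GR}, so a finitely generated normal cryptogroup has finitely many $\mathcal H$-classes.

In this section $F$ is the free product of finitely many normal cryptogroups, each finitely generated and with solvable word problem as a unary semigroup. Elements are given by terms. The semilattice $Y$ is finite. We can compute the $\mathcal H$-class of a letter, the content of an element, and the factors in which an element begins and ends.

We argue by downward induction on content. For the next three lemmas we are in the standard situation, and we assume that equality is decidable in $F_d$ for all $d>c$.

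Fix $i$, and write $S=S_i$ and $\Lambda=\Lambda_i$. For $s\in S$, let $\langle s\rangle$ be the $\mathcal L$-class $K_is$. Then $\mu s=\langle s\rangle$ for all $\mu\in\Lambda$, so relation \eqref{L2} is trivial. The $\approx$-classes in $\Lambda\times U_i$ are therefore the components of the graph $\Theta$ on this set whose edges join
\[
(\langle s\rangle,u)\quad\text{and}\quad(\mu,su)\qquad(s\in S,\ \mu\in\Lambda,\ u,su\in U_i).
\]

The {\em level} of $(\mu,u)$ is coordinate $i$ of the content of $u$. In the displayed edge, the level of the first vertex is at least that of the second. A {\em block} is a component of the subgraph formed by all vertices and the edges whose ends have equal levels. An {\em upper neighbour} of a block is a vertex of higher level adjacent to one of its vertices. A block of level $1$ is a single vertex and has no upper neighbours.

Let $\gamma\neq1$ be a level, and let $d$ be obtained from $c$ by replacing $c_i$ with $\gamma$. Then $F_{\geq d}$ is again in the standard situation. Let $\Theta^\gamma$ be its graph corresponding to $\Theta$. Each $\mathcal L$-class $L$ of $F_d$ has a tree $\Gamma(L)$, dual to that of Section \ref{sec:R}. The edges of $\Gamma(L)$ coming from $S$ join $x$ to $\nu x$, for $\nu\in S_\gamma/\mathcal L$, and we write them as $[\nu,x]$. The class $\langle k\rangle$ is the same for all $k\in\nu$, and we denote it by $\langle\nu\rangle$. Note that $\langle S_\gamma s\rangle=\langle s\rangle$ for $s\in S_{\geq\gamma}$.

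\begin{lem}\label{lem:block}
It is decidable whether two vertices of level $\gamma$ lie in the same block.
\end{lem}

\begin{proof}
Define a graph $\Phi$ as follows. Its vertices are the orbits $\nu x$ and the pairs $(\mu,x)\in\Lambda\times F_d$. When $x$ begins in $S$, all the pairs $(\mu,x)$ are identified. Its edges are the edges $[\nu,x]$ above, now joining $(\langle\nu\rangle,x)$ to $\nu x$.

We claim that two pairs lie in the same block exactly when they are connected in $\Phi$. For $s\in S_{\geq\gamma}$, both $(\langle s\rangle,x)$ and $(\mu,sx)$ are adjacent in $\Phi$ to the orbit $S_\gamma sx$. This proves one direction. Conversely, if $x$ begins in $S$, then $x=ex$ for some $e\in S$, so all the pairs $(\mu,x)$ lie in one block. The points of an orbit $\nu x$ are left multiples of one another by elements of $S$, so all the pairs over them lie in one block. This block contains $(\langle\nu\rangle,x)$, which is adjacent to $(\mu,kx)$ for $k\in\nu$. The claim follows.

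Now let $(\mu,x)$ and $(\mu',x')$ be given. We first test whether $x\el x'$, that is, whether $x'x^0=x'$. If not, the blocks differ. If so, a term for $x'x^{-1}$ gives an explicit path from $x$ to $x'$ in $\Gamma(L_x)$. Equality of edges is decidable by the inductive hypothesis, so we can delete backtracking and obtain the unique reduced path.

The natural map from $\Phi$ to the union of the trees is injective on edges, so it takes reduced paths to reduced paths. Hence the two pairs are connected in $\Phi$ if and only if the reduced path just found is the image of a path joining them. This can be checked edge by edge.
\end{proof}

\begin{lem}\label{lem:upper}
Any two upper neighbours of a block of level $\gamma$ are connected in $\Theta$ through vertices of level greater than $\gamma$. Given a vertex, we can decide whether its block has an upper neighbour, and find one if it does.
\end{lem}

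\begin{proof}
The second coordinates of the vertices of the block lie in one $\mathcal L$-class $L$ of $F_d$. Apply Theorem \ref{thm:L} to $F_{\geq d}$, and compute a pair $(\nu,u)$ representing $L$.

Suppose that $(\langle s\rangle,v)$ is an upper neighbour, adjacent to the vertex $(\mu,sv)$ of the block. Then $(S_\gamma s,v)$ is a vertex of $\Theta^\gamma$ representing $L_{sv}=L$. So if $(\nu,u)$ belongs to an index other than $i$, there are no upper neighbours. Otherwise $(S_\gamma s,v)$ lies in the component $\Psi$ of $(\nu,u)$ in $\Theta^\gamma$. The map $(\nu',u')\mapsto(\langle\nu'\rangle,u')$ takes edges of $\Theta^\gamma$ to edges of $\Theta$ with both ends of level greater than $\gamma$. All upper neighbours lie in the image of $\Psi$, which proves the first assertion.

For $r\in S_{\geq\gamma}$ and $\nu'\in S_\gamma/\mathcal L$ we have $\nu'r=S_\gamma r$. It follows that the orbit $\nu'u'$ is the same for all vertices $(\nu',u')$ of $\Psi$. Thus, if there is an upper neighbour as above, then $(\mu,sv)$ is adjacent in $\Phi$ to $S_\gamma sv=\nu u$. The block then contains $(\mu,ku)$, where $k\in\nu$. Conversely, the block of $(\mu,ku)$, which does not depend on $\mu$, has the upper neighbour $(\langle k\rangle,u)$. Lemma \ref{lem:block} decides whether the given block is this one.
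\end{proof}

\begin{lem}\label{lem:green}
The relations $\mathcal L$ and $\mathcal R$ are decidable on $K$.
\end{lem}

\begin{proof}
We assign a block $\beta(p)$ to each vertex $p$ of $\Theta$, by downward induction on level, in such a way that $\beta$ is constant along edges. If the block of $p$ has no upper neighbour, let $\beta(p)$ be that block. Otherwise let $\beta(p)=\beta(p')$, where $p'$ is an upper neighbour of the block. By Lemma \ref{lem:upper} and the induction, the choice of $p'$ is immaterial. So $\beta$ is constant along every edge whose lower end has the level of $p$.

The block $\beta(p)$ lies in the component of $p$. Hence $p$ and $q$ are connected exactly when $\beta(p)=\beta(q)$, and Lemmas \ref{lem:block} and \ref{lem:upper} decide this. By Theorem \ref{thm:L}, the relation $\mathcal L$ is decidable. The argument for $\mathcal R$ is dual.
\end{proof}

\begin{thm}\label{thm:normal}
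The free product of finitely many finitely generated normal cryptogroups with solvable word problem has solvable word problem.
\end{thm}

\begin{proof}
If $F_c$ lies in a factor, then equality in $F_c$ is decidable by hypothesis. Otherwise we pass to the standard situation and use the induction above.

Let $u,v\in K$. By Lemma \ref{lem:green} we may assume that they lie in the same $\mathcal H$-class $H$, contained in an $\mathcal R$-class $R$. A term for $u^{-1}v$ gives an explicit path from $u$ to $v$ in $\Gamma(R)$. Its image in $H\backslash\Gamma(R)$ is closed. By Lemma \ref{lem:tree}, $u=v$ if and only if this image reduces to the trivial path.

Two edges $[x,\iota]$ and $[x',\iota']$ have the same image exactly when $x\el x'$ and $[x,\iota]=[x,\iota']$. This is decidable by Lemma \ref{lem:green}, so the reduction can be carried out.
\end{proof}

\section{A finite regular band $B$ for which $B*\{t\}$ has unsolvable word problem}\label{sec:example}

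A band is {\em regular} if it satisfies $xyxzx=xyzx$. Given a group $G$, we construct a regular band $B$ together with an action of $B*\{t\}$. Complete regularity will force the relations of $G$ to hold in a maximal subgroup, and the action will show that no collapse occurs.

Choose a connected $2$-dimensional simplicial complex $\Delta$ with $\pi_1(\Delta,v_0)=G$, finite if $G$ is finitely presented. Let $V$, $E$ and $T$ be its sets of vertices, edges and triangles. We may assume that every edge lies in a triangle and that no four vertices are pairwise adjacent. To arrange this, attach to each edge a triangle with a new vertex, and then subdivide barycentrically.

A {\em cocycle} is a group-valued function $f$ on the ordered pairs of vertices lying in a common simplex, such that $f(u,v)f(v,w)=f(u,w)$ whenever $u,v,w$ lie in a common simplex. Multiplying along closed edge paths at $v_0$, a cocycle induces a homomorphism from $G$. Using a spanning tree, we fix a cocycle $f$ with values in $G$ that induces the identity map.

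For $p\in E\cup T$, let $N(p)$ be the set of edges of the triangles containing $p$, and let $V(p)$ be the set of vertices of those triangles. We need two properties.
\begin{enumerate}
\item[(N1)] If $m\in E$, $\tau\in T$ and $m\subset\tau$, then $m\in N(\tau)\subseteq N(m)$.
\item[(N2)] An edge with both ends in $V(p)$ belongs to $N(p)$.
\end{enumerate}
The first is clear, as is the second when $p$ is a triangle. If $p$ is an edge, then an edge violating (N2) would be disjoint from $p$, and the four ends would be pairwise adjacent.

Take symbols $t$, $a_m$, $b_m$ and $z_{v,\tau}$, for $m\in E$, $v\in V$ and $\tau\in T$. We let them act on two sets. On $A=E\cup T\cup\{\bot\}$, with $N(\bot)=\emptyset$, put $pt=p$, $pz_{v,\tau}=\tau$ and
\[
pa_m=\begin{cases}p&\text{if $p\in T$ and $m\subset p$,}\\ m&\text{otherwise,}\end{cases}
\qquad
pb_m=\begin{cases}\bot&\text{if $m\in N(p)$,}\\ p&\text{otherwise.}\end{cases}
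\]
On $D=\{0,1,\infty\}\cup E$ the action is given by the following table, in which $k\in E$.
\[
\begin{array}{c|cccc}
 &0&1&\infty&k\\ \hline
a_m,\ z_{v,\tau}&0&0&0&0\\
b_m&\infty&m&\infty&k\\
t&1&1&\infty&k
\end{array}
\]

\begin{lem}\label{lem:band}
Every word in these symbols acts idempotently on $A\times D$. The words not involving $t$ act as a regular band.
\end{lem}

\begin{proof}
We begin with $A$, and with a word $w$ containing no symbol $z_{v,\tau}$. If $w$ contains no $a_m$, then its action depends only on its set of symbols. Otherwise write $w=w_1a_mw_2$, where $w_2$ contains no $a_k$. Call $\tau\in T$ {\em stable} if $k\subset\tau$ for every $a_k$ in $w$, and $k\not\subset\tau$ for every $b_k$ in $w$. Clearly $w$ fixes the stable triangles.

We claim that $pw=mw_2$ for every other $p\in A$. This is clear if $pw_1a_m=m$. If not, then $p$ is a triangle containing $m$ and fixed by every symbol of $w_1a_m$. As $p$ is not stable, $w_2$ contains some $b_k$ with $k\subset p$. By (N1), $pw=\bot=mw_2$.

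Thus the action of $w$ on $A$ is determined by its set of symbols, its last symbol of the form $a_m$, and the set of symbols following that one. Consequently $xyx$ and $yx$ act equally on $A$, for all words $x,y$ without symbols $z_{v,\tau}$, where $y$ may be empty. The same holds if some $z_{v,\tau}$ occurs, since $yx$ is then constant. This gives both $x^2=x$ and $xyxzx=yzx=xyzx$ on $A$.

On $D$, a word containing some $a_m$ or $z_{v,\tau}$ is constant. Any other word containing some $b_m$ maps $D$ into $E\cup\{\infty\}$ and fixes this set pointwise. Also $t$ is idempotent. So all words act idempotently.

Finally, consider a word not involving $t$. If it contains some $a_m$ or $z_{v,\tau}$, then its constant value on $D$ is determined by its last symbol. If not, its action on $D$ is that of its first symbol. Hence $xyxzx$ and $xyzx$ act equally on $D$ when $x,y,z$ do not involve $t$.
\end{proof}

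Let $X$ be obtained from $A\times D$ by removing $(\bot,0)$, $(\bot,1)$ and all pairs $(p,m)$ with $m\in N(p)$. It follows directly from the definitions that every symbol maps $X$ into $X$. Let $X_0$ consist of the points of $X$ with second coordinate $0$ or $\infty$.

For a function $\varphi:V\to G$, write $\delta\varphi(u,v)=\varphi(u)^{-1}\varphi(v)$. For $p\in E\cup T$, choose a vertex $o$ of $p$, and put $g_p(v)=f(o,v)$ if $v\in V(p)$ and $g_p(v)=1$ otherwise. Each edge of $N(p)$ lies in a triangle containing $o$, so
\begin{equation}\label{flat}
\delta g_p(u,v)=f(u,v)\qquad\text{for all }\{u,v\}\in N(p).
\end{equation}
We attach a function $\varphi_x:V\to G$ to each $x\in X$. Put
\[
\varphi_x=1\quad(x\in X_0),\qquad \varphi_{(p,1)}=g_p,\qquad \varphi_{(\bot,m)}=g_m\quad(m\in E).
\]
The remaining points are the pairs $(p,m)$ with $p\neq\bot$ and $m\in E\setminus N(p)$. By (N2), $m$ has an end outside $V(p)$. We obtain $\varphi_{(p,m)}$ from $g_m$ by altering the value at one such end, so that $\delta\varphi_{(p,m)}$ and $\delta g_p$ agree on $m$.

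\begin{lem}\label{lem:ratio}
For $x\in X$ and $k\in E$, the element
\[
\kappa(x,k)=\varphi_x(v)\,\varphi_{xb_k}(v)^{-1}
\]
is the same for both ends $v$ of $k$.
\end{lem}

\begin{proof}
The assertion is equivalent to saying that $\delta\varphi_x$ and $\delta\varphi_{xb_k}$ agree on $k$. This is clear if $x\in X_0$ or $xb_k=x$. There are three other cases.

If $x=(p,1)$ and $k\in N(p)$, then $xb_k=(\bot,k)$. Both functions agree with $f$ on $k$, by \eqref{flat}.

If $x=(p,1)$ and $k\notin N(p)$, then $xb_k=(p,k)$. The assertion holds by the choice of $\varphi_{(p,k)}$.

If $x=(p,m)$ with $m\in E$ and $k\in N(p)$, then $xb_k=(\bot,m)$. Both $\varphi_x$ and $\varphi_{xb_k}$ agree with $g_m$ on $V(p)$, which contains the ends of $k$.
\end{proof}

We lift the action of the symbols to $G\times X$ by
\begin{gather*}
(g,x)t=(g,xt),\qquad (g,x)a_m=(g,xa_m),\\
(g,x)b_m=(g\,\kappa(x,m),\,xb_m),\qquad (g,x)z_{v,\tau}=(g\,\varphi_x(v),\,(\tau,0)).
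\end{gather*}
Let $B$ be the semigroup of transformations of $G\times X$ generated by the $a_m$, $b_m$ and $z_{v,\tau}$.

\begin{pro}\label{pro:B}
The semigroup $B$ is a regular band, and is finite if $\Delta$ is finite. It has a kernel, which contains every product $a_mb_m$ and every $z_{v,\tau}$. Moreover,
\begin{equation}\label{absorb}
z_{v,\tau}a_m=z_{v,\tau}\quad\text{if }m\subset\tau,\qquad\qquad b_mz_{v,\tau}=z_{v,\tau}\quad\text{if }v\in m.
\end{equation}
\end{pro}

\begin{proof}
A word $w$ in the generators of $B$ sends $(g,x)$ to $(g\mu,xw)$, where the {\em multiplier} $\mu\in G$ depends only on $x$ and $w$. Every generator maps $X_0$ into itself, and has multiplier $1$ there. Each $a_m$ and each $z_{v,\tau}$ maps all of $X$ into $X_0$.

We claim that deleting from $w$ an occurrence of a symbol, other than its first occurrence, changes no multiplier. If some $a_m$ or $z_{v,\tau}$ precedes this occurrence, then all later symbols contribute $1$, both before and after the deletion. Otherwise we are deleting a symbol $b_k$, and the preceding symbols are all of the form $b_m$ and include $b_k$. The point $(p,d)$ reached after them has $k\notin N(p)$ and $d\in E\cup\{\infty\}$. So $b_k$ fixes it, with multiplier $1$. This proves the claim.

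Hence the multipliers of $w$ depend only on the order in which its symbols first occur. This order is the same for $x^2$ and $x$, and the same for $xyxzx$ and $xyzx$. By Lemma \ref{lem:band}, $B$ is a regular band. If $\Delta$ is finite, then $B$ is finitely generated, and so finite \cite{GR}.

On $X$, the product $a_mb_m$ has constant value $(\bot,\infty)$, and $z_{v,\tau}$ has constant value $(\tau,0)$. If $y\in B$ is constant on $X$ with value in $X_0$, then $ysy=y$ for all $s\in B$, so $y$ lies in every ideal. This proves the statement about the kernel. The first relation in \eqref{absorb} holds because $a_m$ fixes $(\tau,0)$. The second holds because $\kappa(x,m)\varphi_{xb_m}(v)=\varphi_x(v)$, by Lemma \ref{lem:ratio}.
\end{proof}

\begin{thm}\label{thm:main}
For every group $G$ there is a regular band $B$ such that $G$ is a retract of a maximal subgroup of $B*\{t\}$. If $G$ is finitely presented, then $B$ may be taken to be finite.
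\end{thm}

\begin{proof}
Let $B$ be as above, let $F=B*\{t\}$, and let $K$ be the kernel of $F$. By Lemma \ref{lem:band}, $B$ and $t$ generate a band of transformations of $X$, so $X$ is an $F$-act. The projection $G\times X\to X$ is a covering. By Lemma \ref{lem:lift}, $F$ acts on $G\times X$, and this action commutes with the projection and with left multiplication by $G$.

Fix $\tau_0\in T$, and put $z=z_{v_0,\tau_0}$, $x_0=(\tau_0,0)$ and $e=(ztz)^0$. Then $e\in K$, so $H=eFe$ is a maximal subgroup. Since $F$ acts on $X$ through a band, every $h\in H$ acts on $X$ as $ztz$ does, with constant value $x_0$. The rule
\[
(1,x_0)h=(\theta(h),x_0)
\]
therefore defines a homomorphism $\theta:H\to G$. For $\tau\in T$ and $v\in V$, put
\[
q(\tau,v)=e\,z_{v_0,\tau}\,t\,z_{v,\tau_0}\,e\in H.
\]
The element $e$ fixes $G\times\{x_0\}$ pointwise. The three middle factors send $(1,x_0)$ successively to $(1,(\tau,0))$, $(1,(\tau,1))$ and $(g_\tau(v),x_0)$. Thus
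\begin{equation}\label{theta}
\theta(q(\tau,v))=g_\tau(v).
\end{equation}

Now fix $m\in E$. By Proposition \ref{pro:B}, the element $a_mtb_m$ has the least possible content. It therefore lies in $K=KeK$, say $a_mtb_m=yey'$. For $v\in m\subset\tau$, the relations \eqref{absorb} give
\[
q(\tau,v)=e\,z_{v_0,\tau}\,(a_mtb_m)\,z_{v,\tau_0}\,e=(e\,z_{v_0,\tau}\,y\,e)(e\,y'z_{v,\tau_0}\,e).
\]
Both factors on the right lie in $H$. The first is independent of $v$, and the second is independent of $\tau$. Hence, for $m=\{u,v\}$, the element
\[
\eta(u,v)=q(\tau,u)^{-1}q(\tau,v)
\]
is the same for all triangles $\tau$ containing $m$. Put also $\eta(u,u)=e$.

If $u,v,w$ lie in a common simplex, we may use a single triangle for all three pairs, and so $\eta(u,v)\eta(v,w)=\eta(u,w)$. Thus $\eta$ is a cocycle, and induces a homomorphism $\psi:G\to H$. By \eqref{flat} and \eqref{theta} we have $\theta(\eta(u,v))=f(u,v)$. Therefore $\theta\circ\psi$ is the identity map of $G$.
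\end{proof}

\begin{coro}\label{cor:undecidable}
There is a finite regular band $B$ such that $B*S$ has unsolvable word problem for every non-empty finitely generated completely regular semigroup $S$. In particular, this holds when $S$ is trivial.
\end{coro}

\begin{proof}
There is a finitely presented group $G$ with unsolvable word problem \cite{boone,novikov}. Take $B$ and $\psi$ as in Theorem \ref{thm:main}, and choose terms for $e$ and for the images under $\psi$ of the generators of $G$. A group word is trivial in $G$ exactly when the corresponding term has value $e$. So $B*\{t\}$ has unsolvable word problem.

Any idempotent of $S$ forms a retract of $S$. Hence $B*\{t\}$ is a retract of $B*S$, and so embeds in it.
\end{proof}

We can now determine how far Jones's freeness theorem extends.

\begin{thm}\label{thm:varieties}
For a variety $\mathbf V$ of completely regular semigroups the following are equivalent, free products being formed in $\mathbf{CR}$:
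\begin{enumerate}
\item[(i)] $\mathbf V$ does not contain the variety of regular bands;
\item[(ii)] in every free product of members of $\mathbf V$, every maximal subgroup outside the factors is free;
\item[(iii)] some finitely presented group embeds in no free product of two finite members of $\mathbf V$.
\end{enumerate}
\end{thm}

\begin{proof}
The variety of regular bands is generated by $L_2^1$ and $R_2^1$; see \cite{PR}. If (i) holds, then $\mathbf V$ omits one of these two bands. By Lemma \ref{lem:forbidden} and its dual, either all members of $\mathbf V$ satisfy $(R)$, or all satisfy $(L)$. Theorem \ref{thm:free} gives (ii).

If (ii) holds, then every subgroup of a free product of finite members of $\mathbf V$ is finite or free. So $\mathbb Z\times\mathbb Z$ witnesses (iii). Finally, (iii) implies (i) by Theorem \ref{thm:main}.
\end{proof}

For the word problem, consider free products of finitely many finite members of $\mathbf V$. By Theorem \ref{thm:normal} it is always solvable if $\mathbf V$ consists of normal cryptogroups. By Corollary \ref{cor:undecidable} it can be unsolvable if $\mathbf V$ contains both $L_2^1$ and $R_2^1$. We do not know the answer for varieties containing exactly one of these two bands, such as the variety of left regular bands.

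\begin{thebibliography}{99}

\bibitem{boone} W. W. Boone, The word problem, {\em Ann. of Math.} {\bf 70} (1959), 207--265.

\bibitem{clifford} A. H. Clifford, The free completely regular semigroup on a set, {\em J. Algebra} {\bf 59} (1979), 434--451.

\bibitem{DGR} I. Dolinka, R. D. Gray and N. Ru\v{s}kuc, On regularity and the word problem for free idempotent generated semigroups, {\em Proc. London Math. Soc.} {\bf 114} (2017), 401--432.

\bibitem{DR} I. Dolinka and N. Ru\v{s}kuc, Every group is a maximal subgroup of the free idempotent generated semigroup over a band, {\em Internat. J. Algebra Comput.} {\bf 23} (2013), 573--581.

\bibitem{gerhard} J. A. Gerhard, Free completely regular semigroups I, II, {\em J. Algebra} {\bf 82} (1983), 135--142 and 143--156.

\bibitem{gray} R. Gray and N. Ru\v{s}kuc, On maximal subgroups of free idempotent generated semigroups, {\em Israel J. Math.} {\bf 189} (2012), 147--176.

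\bibitem{GR} J. A. Green and D. Rees, On semigroups in which $x^r=x$, {\em Proc. Cambridge Philos. Soc.} {\bf 48} (1952), 35--40.

\bibitem{jones} P. R. Jones, On free products of completely regular semigroups, {\em J. Austral. Math. Soc. Ser. A} {\bf 56} (1994), 212--231.

\bibitem{KP} J. Ka\v{d}ourek and L. Pol\'ak, On the word problem for free completely regular semigroups, {\em Semigroup Forum} {\bf 34} (1986), 127--138.

\bibitem{nambooripad} K. S. S. Nambooripad, Structure of regular semigroups I, {\em Mem. Amer. Math. Soc.} {\bf 22} (1979), no. 224.

\bibitem{novikov} P. S. Novikov, On the algorithmic unsolvability of the word problem in group theory, {\em Trudy Mat. Inst. Steklov.} {\bf 44} (1955).

\bibitem{PR} M. Petrich and N. R. Reilly, {\em Completely Regular Semigroups}, Wiley, New York, 1999.

\bibitem{ruskuc} N. Ru\v{s}kuc, Presentations for subgroups of monoids, {\em J. Algebra} {\bf 220} (1999), 365--380.

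\bibitem{serre} J.-P. Serre, {\em Trees}, Springer, Berlin, 1980.

\bibitem{trotter} P. G. Trotter, Free completely regular semigroups, {\em Glasgow Math. J.} {\bf 25} (1984), 241--254.

\end{thebibliography}

\end{document}
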